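\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\PG}{\mathcal P_G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[A Short Proof of Generic Sharp Shift Embedding]{A Short Proof of Generic Sharp Shift Embedding under the Uniform Rokhlin Property and Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean dimension, amenable group, uniform Rokhlin property, comparison, generic embedding, sparse polynomial}

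\begin{document}

\begin{abstract}
Gutman and Liu recently showed that if an action of a countable amenable
group $G$ on a compact metrizable space $X$ is free, has the uniform
Rokhlin property and comparison, and satisfies $\mdim(X,G)<m/2$, then a
generic observable in $C(X,[0,1]^m)$ embeds $X$ into $([0,1]^m)^G$.
We give a short, self-contained proof of this theorem. An observable is
first rounded so that, along every orbit, more than half of its
coordinates lie in a fine lattice. One explicit scalar function is then
added to all the coordinates, and it can be read off from their
fractional parts. The argument needs no semialgebraic geometry, rank
estimates or dynamical dimension, and it does not use freeness.
\end{abstract}
\maketitle

\section{Introduction}

The problem of embedding dynamical systems into cubical shifts goes back
to Auslander \cite{Aus88}, who asked whether the shift on $[0,1]^{\Z}$
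contains a copy of each minimal $\Z$-system. Lindenstrauss and Weiss
\cite{LW00} used Gromov's mean dimension \cite{Gro99} to show that it does
not. In the positive direction, Lindenstrauss \cite{Lin99} embedded minimal
systems of mean dimension less than $m/36$ into $([0,1]^m)^{\Z}$. Gutman
and Tsukamoto \cite{GT20} raised the threshold to $m/2$, which is best
possible by \cite{LT14}, and Levin \cite{Lev23} showed that below this
threshold a generic observable gives an embedding. The existence
statement was extended to $\Z^k$-actions with the marker property in
\cite{GQT19}.

For a general amenable group $G$, Naryshkin \cite{Nar24} obtained an
embedding under the same sharp bound for free actions with URPC, that is,
with both Niu's uniform Rokhlin property \cite{Niu22} and comparison
\cite{Ker20}. Gutman and Liu \cite{GL26} then proved that such embeddings
are generic. To state their result, associate with
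$f\in C(X,[0,1]^m)$ the \textit{orbit map}
\[
 f^G:X\to([0,1]^m)^G,\qquad f^G(x)=(f(gx))_{g\in G}.
\]

\begin{theoremA}\label{thm:main}
Suppose that an action of a countable discrete amenable group $G$ on a
nonempty compact metrizable space $X$ has URPC and satisfies
$\mdim(X,G)<m/2$. Then
\[
 \mathcal E_m(X,G):=
 \bigl\{f\in C(X,[0,1]^m): f^G\text{ is a topological embedding}\bigr\}
\]
is a dense $G_\delta$ set in $C(X,[0,1]^m)$.
\end{theoremA}

This is the main theorem of \cite{GL26}.\footnote{There the action is also
assumed to be free, and finite groups are treated by quoting
\cite{GLM23}. We need neither the assumption nor the quotation.}
The proof given there perturbs an observable by polynomials in a
partition of unity, and uses rank estimates and semialgebraic dimension
theory to show that the perturbation recognizes the levels of a castle.
A second perturbation separates points within the levels. That proof also
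relies on Meyerovitch's equality of dynamical dimension and mean
dimension \cite{Mey26}, and on the URPC witnesses, marker lemmas and
encoding lemma of \cite{Nar24}.

Our purpose is to prove Theorem~\ref{thm:main} without any of these
tools. We approximate a given observable $f$ by an observable $q$ with
coordinates
\[
 q_j=p_j+\varepsilon h,\qquad 1\le j\le m,
\]
where $p$ and $h$ come from two independent constructions.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The map $p$ is close to $f$, and more than half of the numbers
$p_j(gx)$, $g\in T$, $1\le j\le m$, belong to $\varepsilon\Z$. This holds
for every $x$ and every sufficiently invariant $T\subset G$. Mean
dimension is used only here.
\item The function $h:X\to[0,1)$ is such that, for $x$ and $y$ near two
given distinct points, $h(gx)\ne h(gy)$ for nearly all $g$ in some very
invariant set $T$. Comparison is used only here.
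\end{enumerate}
By counting, there are $g$ and $j$ such that $p_j(gx)$ and $p_j(gy)$ both
lie in $\varepsilon\Z$ while $h(gx)\ne h(gy)$. Then $q_j(gx)\ne q_j(gy)$.
The gain from this splitting is that $h$ does not have to approximate
anything, so it can be given by a formula. Up each tower of a castle it
lists weighted values of a polynomial with few nonzero coefficients.

Several of the ingredients have earlier sources. The general position
argument in (1) is modelled on Lindenstrauss's derivation of the small
boundary property from zero mean dimension \cite{Lin99}, and the placing
of block maps along towers follows \cite{Lin99,GT14}. Making an observable
finite-valued on more than half of the coordinates, and then applying the
pigeonhole principle, is the method of Kolmogorov--Ostrand covers used in
\cite{GLM23,Lev23,Mey26}. From Naryshkin \cite{Nar24} we take the use of
comparison to move a set into the tower bases with low multiplicity; we
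move a neighbourhood of a point instead of the remainder of the castle.
Evaluations of sparse real polynomials at positive points form a known
error-correcting code \cite[Section~5]{KP14}. What we add is the reduction
of Theorem~\ref{thm:main} to (2), and a choice of weights that makes the
code work even when the two orbits pass through the castle out of step.
These weights do the job of the localization proposition of \cite{GL26}.

Among related results, Shi \cite{Shi26} proved generic embedding for all
$\Z$-actions of dynamical dimension less than $m/2$. Combined with
\cite{Mey26}, this contains the case $G=\Z$ of Theorem~\ref{thm:main}; the
argument uses the order of $\Z$. Finite-to-one analogues are studied in
\cite{Lev23,GW26,GLLM26}.\footnote{We have not seen the texts of
\cite{GLLM26} and of the related recent preprint \cite{OTD26}, so our
comparison of methods does not extend to these two works.}

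\subsection*{Organization of the paper}
Definitions are collected in Section~\ref{sec:prelim}, and the map $p$ is
constructed in Section~\ref{sec:lattice}. In Section~\ref{sec:generic} we
state the required property of $h$ and deduce Theorem~\ref{thm:main}.
The function $h$ is constructed in Section~\ref{sec:code}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is a countable discrete amenable group with identity $e$,
acting by homeomorphisms on a nonempty compact metric space $X$. The set
of invariant Borel probability measures is denoted by $\PG(X)$.

\subsection{Basic notation}
We put $[m]=\{1,\ldots,m\}$. Euclidean spaces carry the maximum norm and
function spaces the uniform norm. For $f=(f_1,\ldots,f_m):X\to\R^m$ and
$S\subset G$, let $f^S(x)=(f_j(sx))_{(s,j)\in S\times[m]}$.

Let $K\subset G$ be finite with $e\in K$, and let $\delta\in(0,1)$; the
notation $(K,\delta)$ always refers to such a pair. We call a nonempty
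finite set $S\subset G$ $(K,\delta)$-\textbf{invariant} when
\[
 \Bigl|\bigcap_{k\in K}kS\Bigr|>(1-\delta)|S|.
\]
In that case all right translates $Sg$ are $(K,\delta)$-invariant too.
Also $|S|\ge|K|$, because $K^{-1}s\subset S$ for each $s$ in the
intersection. A statement holds for all \textbf{sufficiently invariant}
sets if, for some $(K,\delta)$, it holds for all $(K,\delta)$-invariant
sets.

\subsection{Uniform Rokhlin property and comparison}
Finite sets $S_1,\ldots,S_r\subset G$ and open sets
$V_1,\ldots,V_r\subset X$ form an \textbf{open castle} if the
\textbf{levels} $sV_i$, indexed by the pairs $(i,s)$ with $s\in S_i$, are
pairwise disjoint. We call the $S_i$ the \textbf{shapes}, the $V_i$ the
\textbf{bases}, and the closed set $R=X\setminus\bigcup_iS_iV_i$ the
\textbf{remainder}. Thus
\begin{equation}\label{eq:mass}
 \sum_i|S_i|\,\mu(V_i)=1-\mu(R)\qquad(\mu\in\PG(X)).
\end{equation}
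Replacing $(S_i,V_i)$ by $(S_is^{-1},sV_i)$ for some $s\in S_i$, we always
assume that $e\in S_i$. In particular the bases are pairwise disjoint.

\begin{definition}[Niu \cite{Niu22}]
The \textbf{uniform Rokhlin property} (URP) means that for each
$(K,\delta)$ some open castle has $(K,\delta)$-invariant shapes and a
remainder $R$ with $\sup_{\mu\in\PG(X)}\mu(R)<\delta$.
\end{definition}

\begin{definition}[Kerr \cite{Ker20}]
\textbf{Comparison} is the following property. If $A\subset X$ is closed,
$O\subset X$ is open and $\mu(A)<\mu(O)$ for all $\mu\in\PG(X)$, then $A$
is covered by finitely many open sets $U$ that have pairwise disjoint
translates $g_UU\subset O$, where $g_U\in G$.
\end{definition}

Following \cite{Nar24}, \textbf{URPC} stands for URP together with
comparison.

\subsection{Amenability and mean dimension}
The \textbf{order} of a finite open cover is the least $d$ such that no
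point lies in more than $d+1$ of its members. Let $D(\mathcal U)$ be the
least order of a finite open cover refining $\mathcal U$, and put
$\mathcal U^S=\bigvee_{s\in S}s^{-1}\mathcal U$. The \textbf{mean
dimension} is
\[
 \mdim(X,G)=\sup_{\mathcal U}\lim_{n\to\infty}
 \frac{D(\mathcal U^{F_n})}{|F_n|},
\]
where $\mathcal U$ runs over the finite open covers of $X$ and $(F_n)$ is
a F{\o}lner sequence, that is, $|gF_n\triangle F_n|/|F_n|\to0$ for all
$g\in G$. All F{\o}lner sequences give the same limit \cite{OW87,LW00}.
Hence, if $\mdim(X,G)<b$, each finite open cover $\mathcal U$ satisfies
\begin{equation}\label{eq:mdim}
 D(\mathcal U^S)<b|S|\qquad\text{for all sufficiently invariant }S.
\end{equation}

\subsection{Sparse polynomials and powers of two}
We need two classical facts: a weak form of Descartes' rule of signs, and
the Sidon property of the powers of two.

\begin{lemma}\label{lem:elementary}
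\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A nonzero real polynomial with at most $d$ nonzero coefficients has
fewer than $d$ distinct positive roots.
\item If $\alpha,\beta,\alpha',\beta'$ are powers of two and
$\alpha-\beta=\alpha'-\beta'\ne0$, then $\alpha=\alpha'$ and
$\beta=\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A monomial has no positive root. Otherwise divide by the lowest power
of the variable, differentiate, and use Rolle's theorem and induction.

(ii) By symmetry assume that the difference is positive. It then lies in
both $[\alpha/2,\alpha)$ and $[\alpha'/2,\alpha')$, so $\alpha=\alpha'$.
\end{proof}

\section{Global lattice approximation}\label{sec:lattice}

In this section we round an observable to a lattice outside a set of
coordinates whose density is controlled by the mean dimension. We start
with the standard passage from invariant measures to orbit counts.

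\begin{lemma}\label{lem:visits}
Let $Z_1,\ldots,Z_m\subset X$ be closed sets with $\sum_j\mu(Z_j)<a$ for
all $\mu\in\PG(X)$. Then there are open sets $O_j\supset Z_j$ such that
all sufficiently invariant $T$ satisfy
\[
 \bigl|\{(g,j)\in T\times[m]:gx\in O_j\}\bigr|<a|T|
 \qquad\text{for every }x\in X.
\]
\end{lemma}

\begin{proof}
Let $O_j^n$ be the open $1/n$-neighbourhood of $Z_j$. If the lemma fails,
there are a F{\o}lner sequence $(T_n)$ and points $x_n$ such that the
measures $\mu_n=|T_n|^{-1}\sum_{g\in T_n}\delta_{gx_n}$ satisfy
$\sum_j\mu_n(O_j^n)\ge a$. A subsequence of $(\mu_n)$ converges weak* to
some $\mu\in\PG(X)$. Since $O_j^n\subset O_j^k$ for $n\ge k$, the
portmanteau theorem gives $\sum_j\mu\bigl(\overline{O_j^k}\bigr)\ge a$ for
each $k$. Letting $k\to\infty$ we obtain $\sum_j\mu(Z_j)\ge a$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:rounding}
Suppose that the action has URP and that $\mdim(X,G)<a$. For every
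$f\in C(X,\R^m)$ and $\varepsilon>0$ there is $p\in C(X,\R^m)$ with
$\|p-f\|_\infty\le3\varepsilon$ such that all sufficiently invariant $T$
satisfy
\begin{equation}\label{eq:rounding}
 \bigl|\{(g,j)\in T\times[m]:p_j(gx)\notin\varepsilon\Z\}\bigr|<a|T|
 \qquad\text{for every }x\in X.
\end{equation}
\end{proposition}

\begin{proof}
Rounding down is continuous away from $\varepsilon\Z$, so we first move
$f$ to a map that seldom takes values in $\varepsilon\Z$.

Fix $b$ with $\mdim(X,G)<b<a$, and a finite open cover $\mathcal U$ on
whose members $f$ oscillates by at most $\varepsilon$. By URP and
\eqref{eq:mdim} there is an open castle $\{(S_i,V_i)\}$, with remainder
$R$, such that
\[
 d_i:=D(\mathcal U^{S_i})<b|S_i|\quad\text{for all }i,
 \qquad m\mu(R)<a-b\quad\text{for all }\mu\in\PG(X).
\]

Fix $i$. Take a refinement of $\mathcal U^{S_i}$ of order $d_i$ with
nonempty members $W$, a subordinate partition of unity $(\psi_W)$, and
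points $x_W\in W$. The map
\[
 \Phi_i:X\to\R^{S_i\times[m]},\qquad
 \Phi_i(x)=\sum_W\psi_W(x)f^{S_i}(x_W),
\]
is within $\varepsilon$ of $f^{S_i}$, and its image lies in finitely many
affine subspaces of dimension at most $d_i$. The set $\Sigma_i$ of vectors
with more than $d_i$ coordinates in $\varepsilon\Z$ is a countable,
possibly empty, union of affine subspaces of codimension $d_i+1$. So the
set of differences $\Sigma_i-\Phi_i(X)$ has Lebesgue measure zero. Choose
$w_i$ outside it with $\|w_i\|\le\varepsilon$. Then each vector
$\Phi_i(x)+w_i$ has at most $d_i$ coordinates in $\varepsilon\Z$.

Define $\tilde f:X\setminus R\to\R^m$ by
\[
 \tilde f_j(su)=\bigl(\Phi_i(u)+w_i\bigr)_{(s,j)}
 \qquad(u\in V_i,\ s\in S_i,\ j\in[m]).
\]
This map is within $2\varepsilon$ of $f$, and it is continuous because the
levels are open and disjoint. Hence the sets
$Z_j=R\cup\tilde f_j^{-1}(\varepsilon\Z)$ are closed in $X$. For
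$\mu\in\PG(X)$, invariance and \eqref{eq:mass} give
\[
 \sum_j\mu(Z_j)\le m\mu(R)+\sum_id_i\,\mu(V_i)<(a-b)+b=a.
\]

Let $O_j\supset Z_j$ be given by Lemma~\ref{lem:visits}. On the closed set
$X\setminus O_j$, the function
$\varepsilon\lfloor\tilde f_j/\varepsilon\rfloor-f_j$ is continuous with
values in $[-3\varepsilon,3\varepsilon]$. By Tietze's theorem it has a
continuous extension $\xi_j:X\to[-3\varepsilon,3\varepsilon]$. Put
$p_j=f_j+\xi_j$. Outside $O_j$ the values of $p_j$ lie in $\varepsilon\Z$,
and \eqref{eq:rounding} follows.
\end{proof}

\section{Separation and generic embeddings}\label{sec:generic}

For disjoint closed sets $A,B\subset X$, put
\[
 \mathcal E(A,B)=\{f\in C(X,[0,1]^m):f^G(A)\cap f^G(B)=\emptyset\}.
\]
Baire's theorem reduces Theorem~\ref{thm:main} to a local statement.

\begin{proposition}\label{prop:local}
Under the hypotheses of Theorem~\ref{thm:main}, any two distinct points of
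$X$ have disjoint closed neighbourhoods $A$ and $B$ such that
$\mathcal E(A,B)$ is dense in $C(X,[0,1]^m)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:local}]
Fix a compatible metric on $([0,1]^m)^G$. Each $\mathcal E(A,B)$ is open,
because disjoint compact sets are at positive distance and
$f\mapsto f^G$ is continuous for the uniform metrics. The complement of
the diagonal in $X\times X$ is second countable, so it is the union of
countably many rectangles $A_k\times B_k$ as in
Proposition~\ref{prop:local}. As $X$ is compact, $f^G$ is an embedding
exactly when it is injective. Therefore
$\mathcal E_m(X,G)=\bigcap_k\mathcal E(A_k,B_k)$, which is a dense
$G_\delta$ set by Baire's theorem.
\end{proof}

\subsection{Separation at most sites of a window}
The next proposition, proved in Section~\ref{sec:code}, involves neither
mean dimension nor approximation. Note that $A$ and $B$ are chosen before
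$(K,\delta)$.

\begin{proposition}\label{prop:code}
Suppose that the action has URPC. Let $x_0\ne y_0$ be points of $X$ and
let $\gamma>0$. There are disjoint closed neighbourhoods $A$ of $x_0$ and
$B$ of $y_0$ with the following property. For every $(K,\delta)$ there is
a continuous function $h:X\to[0,1)$ such that each pair
$(x,y)\in A\times B$ admits a $(K,\delta)$-invariant set $T$ with
\begin{equation}\label{eq:code}
 \bigl|\{g\in T:h(gx)=h(gy)\}\bigr|<\gamma|T|.
\end{equation}
\end{proposition}

\subsection{Proof of the local statement}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Choose $a$ with $\mdim(X,G)<a<m/2$, and let $A$ and $B$ be the
neighbourhoods of the two points given by Proposition~\ref{prop:code} for
$\gamma=1-2a/m$. It suffices to approximate maps $f\in C(X,(0,1)^m)$, as
these are dense. Let $\varepsilon>0$ be any number small enough that
$f(X)\subset[4\varepsilon,1-4\varepsilon]^m$.

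Proposition~\ref{prop:rounding} gives $p$ and $(K,\delta)$ such that
\eqref{eq:rounding} holds for all $(K,\delta)$-invariant $T$. Take $h$ from
Proposition~\ref{prop:code} for this $(K,\delta)$, and set
\[
 q_j=p_j+\varepsilon h\qquad(j\in[m]).
\]
Then $\|q-f\|_\infty\le4\varepsilon$, so $q\in C(X,[0,1]^m)$.

Suppose that $q^G(x)=q^G(y)$ for some $(x,y)\in A\times B$, and let $T$ be
as in \eqref{eq:code}. If $p_j(gx)$ and $p_j(gy)$ both lie in
$\varepsilon\Z$, then $h(gx)-h(gy)$ is an integer, and hence is zero. So
each $(g,j)\in T\times[m]$ satisfies at least one of
\[
 p_j(gx)\notin\varepsilon\Z,\qquad
 p_j(gy)\notin\varepsilon\Z,\qquad
 h(gx)=h(gy).
\]
By \eqref{eq:rounding} and \eqref{eq:code},
\[
 m|T|<a|T|+a|T|+m\gamma|T|=m|T|,
\]
which is absurd. Thus $q\in\mathcal E(A,B)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:code}}\label{sec:code}

If $G$ is finite, take a continuous $h:X\to[0,1)$ that is injective on the
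finite set $Gx_0\cup Gy_0$. For small enough $A$ and $B$ we have
$h(gx)\ne h(gy)$ for all $g\in G$, $x\in A$ and $y\in B$, so $T=G$ works.

Assume from now on that $G$ is infinite. It is enough to find $h$ with
values in $[0,\infty)$, since \eqref{eq:code} is unaffected by rescaling.

\subsection{Moving a neighbourhood into the tower bases}
The orbit of $x_0$ is infinite. Indeed, a finite orbit carries an
invariant probability measure, so by URP it would meet a level $sV_i$ of a
castle with $|S_i|$ arbitrarily large. It would then contain at least
$|S_i|$ points.

Fix an integer $n\ge\max\{2,7/\gamma\}$. Choose $L\subset G$ with $e\in L$
and $|L|=n$ such that the points $\ell x_0$, $\ell\in L$, are distinct.
Choose disjoint closed neighbourhoods $A$ of $x_0$ and $B$ of $y_0$ such
that the sets $\ell A$, $\ell\in L$, are pairwise disjoint. Then
$\mu(A)\le1/n$ for all $\mu\in\PG(X)$.

Now let $(K,\delta)$ be given. By URP there is an open castle
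$\{(S_i,V_i)\}$ whose shapes are both $(K,\delta)$-invariant and
$(L^{-1},1/n)$-invariant, and whose remainder has measure less than $1/2$
for every $\mu\in\PG(X)$. Put
\[
 S_i^\circ=\{s\in S_i:Ls\subset S_i\}.
\]
The second invariance condition gives
\begin{equation}\label{eq:interior}
 |S_i\setminus S_i^\circ|<|S_i|/n\qquad\text{and}\qquad|S_i|\ge n.
\end{equation}

Choose $S_i'\subset S_i$ with $|S_i'|=\lceil2|S_i|/n\rceil\le3|S_i|/n$. By
\eqref{eq:mass}, the open set $O=\bigcup_iS_i'V_i$ satisfies
$\mu(O)>1/n\ge\mu(A)$ for all $\mu\in\PG(X)$. Comparison therefore gives a
finite open cover of $A$ whose members have pairwise disjoint translates
in $O$. Split each member according to the level into which it is moved,
and remove $B$ from the pieces. This yields open sets
$U_1,\ldots,U_N\subset X\setminus B$ covering $A$, together with indices
$i(k)$ and elements $g_k\in G$ and $s_k\in S_{i(k)}'$, such that
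\[
 W_k:=g_kU_k\subset V_{i(k)}
\]
and the sets $s_kW_k$ are pairwise disjoint. If a point of $V_i$ lies in
several of the $W_k$, the corresponding $s_k$ are distinct elements of
$S_i'$. Hence
\begin{equation}\label{eq:sparse}
 \bigl|\{k:u\in W_k\}\bigr|\le3|S_i|/n\qquad(u\in V_i).
\end{equation}

\subsection{Construction of the function}
Choose continuous functions $\varphi_k:X\to[0,\infty)$ with
$\{\varphi_k>0\}=W_k$, and attach to each $u\in X$ the polynomial
\[
 P_u(t)=\sum_{k=1}^N\varphi_k(u)\,t^k.
\]
To the pairs $(i,s)$ with $s\in S_i^\circ$ assign pairwise distinct nodes
$t_{i,s}\in[1,2^{1/N})$ and pairwise distinct powers of two
$\nu_{i,s}\in\{1,2,4,\ldots\}$. Define
\begin{equation}\label{eq:h}
 h(su)=4^{\nu_{i,s}}P_u(t_{i,s})\qquad(u\in V_i,\ s\in S_i^\circ),
\end{equation}
and let $h=0$ outside $\bigcup_iS_i^\circ V_i$. The function $h$ is
continuous, being a linear combination of the functions
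$z\mapsto\varphi_k(s^{-1}z)$ with $s\in S_{i(k)}^\circ$.

If $P_u\ne0$, then $0<P_u(1)\le P_u(t)<2P_u(1)$ for
$t\in[1,2^{1/N})$. Consequently,
\begin{equation}\label{eq:ratio}
 \Bigl|\log_4\frac{h(su)}{h(s'u)}-(\nu_{i,s}-\nu_{i,s'})\Bigr|<\frac12
 \qquad(u\in V_i,\ P_u\ne0,\ s,s'\in S_i^\circ).
\end{equation}

\subsection{Counting coincidences}
Let $(x,y)\in A\times B$. Choose $k$ with $x\in U_k$, and put
\[
 i=i(k),\qquad u=g_kx,\qquad v=g_ky,\qquad T=S_ig_k.
\]
The set $T$ is $(K,\delta)$-invariant. We have $u\in W_k\subset V_i$,
whereas $v\notin W_k$ because $y\notin U_k$. Looking at the coefficient of
$t^k$, we see that $P_u\ne0$ and $P_u\ne P_v$. Let
\[
 C=\{s\in S_i^\circ:h(su)=h(sv)\}.
\]
It suffices to prove that $|C|\le6|S_i|/n$. Indeed, by
\eqref{eq:interior} the left side of \eqref{eq:code} is then less than
$7|T|/n\le\gamma|T|$.

\smallskip
\noindent\textit{Case 1: $v\in V_i$.}
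By \eqref{eq:sparse}, the nonzero polynomial $P_u-P_v$ has at most
$6|S_i|/n$ nonzero coefficients. By \eqref{eq:h}, it vanishes at the
distinct positive numbers $t_{i,s}$, $s\in C$.
Lemma~\ref{lem:elementary}(i) gives $|C|\le6|S_i|/n$.

\smallskip
\noindent\textit{Case 2: $v\notin V_i$.}
We show that the subsets $Ls$ of $S_i$, $s\in C$, are pairwise disjoint,
so that $|C|\le|S_i|/n$. Suppose that $\ell s=\ell's'$, where
$\ell,\ell'\in L$ and $s,s'$ are distinct elements of $C$. Since
$P_u\ne0$, the values $h(sv)=h(su)$ and $h(s'v)=h(s'u)$ are positive. By
the definition of $h$, there are tower indices $c,c'$ such that
\[
 sv=\sigma w,\quad s'v=\sigma'w',\qquad
 \sigma\in S_c^\circ,\ w\in V_c,\quad
 \sigma'\in S_{c'}^\circ,\ w'\in V_{c'},
\]
and $P_w\ne0$. Now $\ell\sigma w=\ell'\sigma'w'$, with
$\ell\sigma\in S_c$ and $\ell'\sigma'\in S_{c'}$. Disjointness of the
levels forces $c=c'$ and $\ell\sigma=\ell'\sigma'$, and hence $w=w'$.
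Therefore
\[
 \frac{h(su)}{h(s'u)}=\frac{h(\sigma w)}{h(\sigma'w)}.
\]
Applying \eqref{eq:ratio} to both sides, we find that the integers
$\nu_{i,s}-\nu_{i,s'}$ and $\nu_{c,\sigma}-\nu_{c,\sigma'}$ differ by less
than $1$, so they are equal. They are nonzero because $s\ne s'$.
Lemma~\ref{lem:elementary}(ii) gives $\nu_{i,s}=\nu_{c,\sigma}$, that is,
$(c,\sigma)=(i,s)$. But then $v=w\in V_i$, contrary to the assumption of
this case.

\smallskip
This proves Proposition~\ref{prop:code}, and with it
Theorem~\ref{thm:main}.\qed

\end{document}
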